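# The exact convergence rate of inverse iteration for the Monge–Ampère eigenvalue problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Abedin–Kitagawa iteration for the Monge–Ampère eigenvalue problem converges geometrically with ratio $\rho=n/(2n+2)$, on every bounded convex domain in $\mathbb R^n$ and for all admissible initial data. The Rayleigh quotients converge with ratio $\rho^2$. The constants in the relative error estimates depend only on $n$. We also determine the leading terms of both errors, and show that on every domain both rates are attained for an open dense set of initial data vanishing on the boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. Let $\mathbb K$ be the set of nonzero convex functions in $C(\overline\Omega)$ that vanish on $\partial\Omega$. We write $\det D^2u\,dx$ for the Monge–Ampère measure of a convex function $u$, and set
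$$R(u)=\frac{\int_\Omega|u|\det D^2u\,dx}{\int_\Omega|u|^{n+1}dx},\qquad \lambda=\inf_{u\in\mathbb K}R(u).$$
Then $\lambda>0$, and the equation $\det D^2w=\lambda|w|^n$ has a solution $w\in\mathbb K\cap C^\infty(\Omega)$. This *eigenfunction* is unique up to positive multiples. These facts are due to Lions [Li] and Tso [T] for smooth uniformly convex domains, and to Le [L1] in general.

Abedin and Kitagawa [AK] introduced the scheme
$$\det D^2u_{k+1}=R(u_k)|u_k|^n\ \text{ in }\Omega,\qquad u_{k+1}=0\ \text{ on }\partial\Omega. \tag{1.1}$$
We call $u_0$ *admissible* if it is convex, belongs to $L^{n+1}(\Omega)\setminus\{0\}$, and satisfies $0<R(u_0)<\infty$.

### Previous results

Abedin and Kitagawa proved that $u_k$ converges uniformly to an eigenfunction $u_\infty$ and that $R(u_k)\to\lambda$. They assumed in addition that $u_0\in C(\overline\Omega)$, $u_0\le0$ on $\partial\Omega$, and $\det D^2u_0\ge c_0>0$.

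Le [L2] proved convergence for all admissible data, together with the estimate
$$R(u_k)^{1/n}-\lambda^{1/n}\le C\int_\Omega(|u_{k+1}|-|u_k|)|w|^n\le C'\|u_k-u_\infty\|_{L^1}\qquad(k\ge3),$$
with constants depending on $u_0$ and $\Omega$. Since $R(u_k)$ is nonincreasing for $k\ge1$ (see [LZ, L2]), summation gives $R(u_k)-\lambda=o(1/k)$. The estimate gives no rate for $u_k$.

Lu and Zeriahi [LZ] proved convergence for the complex Monge–Ampère operator and for large classes of reference measures. Le [L4] proved convergence of the Rayleigh quotients for all measures satisfying a Poincaré-type inequality. Numerical and inexact versions of (1.1) are studied in [LLQ, CLYY]. To our knowledge, no rate for $u_k$ and no geometric rate for $R(u_k)$ were known, even on smooth domains.

### New results

We determine both rates in the full setting of [L2]. Put
$$\rho=\frac{n}{2n+2}<\frac12 .$$

**Theorem 1 (universal rate).** *There is a constant $C$, depending only on $n$, with the following property. For every bounded convex domain $\Omega$ and every admissible $u_0$, there is an eigenfunction $u_\infty\in\mathbb K$ such that*
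$$\|u_k-u_\infty\|_{L^\infty(\Omega)}\le C\rho^k\|u_\infty\|_{L^\infty(\Omega)}\qquad(k\ge1),\tag{1.2}$$
$$0\le R(u_k)-\lambda\le C\rho^{2k}\lambda\qquad(k\ge2),\tag{1.3}$$
$$\sup_\Omega\Big|\frac{u_k}{u_\infty}-1\Big|\le C\rho^k\qquad(k\ge\lfloor n/2\rfloor+2).\tag{1.4}$$

**Theorem 2 (leading terms).** *In Theorem 1 there is a unique vector $a=a(u_0)\in\mathbb R^n$ such that*
$$\rho^{-k}(u_k-u_\infty)\longrightarrow u_\infty\,(a\cdot Du_\infty)\tag{1.5}$$
*uniformly in $\Omega$, and in $C^j_{\rm loc}(\Omega)$ for every $j$. Moreover,*
$$\rho^{-2k}\,\frac{R(u_k)-\lambda}{\lambda}\longrightarrow\frac{(n+1)(n+2)}2\cdot\frac{\int_\Omega(a\cdot Du_\infty)^2|u_\infty|^{n+1}}{\int_\Omega|u_\infty|^{n+1}}.\tag{1.6}$$

**Theorem 3 (sharpness on every domain).** *Let $\Omega$ be any bounded convex domain, and give $\mathbb K_0=\{u\in\mathbb K:R(u)<\infty\}$ the uniform topology. Then $\{u_0\in\mathbb K_0:a(u_0)\ne0\}$ is open and dense in $\mathbb K_0$. For every $u_0$ in this set,*
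$$\frac{\|u_{k+1}-u_\infty\|_{L^\infty}}{\|u_k-u_\infty\|_{L^\infty}}\to\rho,\qquad\frac{R(u_{k+1})-\lambda}{R(u_k)-\lambda}\to\rho^2 .$$

For example, on every planar convex domain the generic ratios are exactly $1/3$ and $1/9$. The limit in (1.5) is the infinitesimal change of $u_\infty$ under the shear $(x,z)\mapsto(x-\varepsilon za,z)$ of its graph.

### Method

The proof has two main parts.

First, on every domain the linearized operator $-|w|w^{ij}\partial_{ij}$ has lowest eigenvalue $n$, and the next point of its spectrum is $2n+2$, with eigenfunctions $w\,\partial_iw$. The lower bound comes from a weighted Brascamp–Lieb inequality of Nguyen [N, Section 4]. We reprove it by Hörmander's $L^2$ method because we need its equality cases. Klartag [K] uses the Brascamp–Lieb inequality in a similar way for moment measures. Zhou [Z] recently used the related Brunn–Minkowski inequality to prove uniqueness for $\det D^2u=|u|^p$.

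Second, we must justify the linearization without boundary regularity theory. We use that the solution operator is pointwise convex, so the linearization error is nonnegative. The variational definition of $\lambda$ then shows that its weighted integral is quadratically small.

## 2. The solution operator

We use the following standard facts. For (F1) and (F2), see [F, Chapters 2 and 4] and [C1, C2].

**(F1)** For each finite nonnegative Borel measure $\nu$ on $\Omega$ there is a unique convex $v\in C(\overline\Omega)$ with $\det D^2v=\nu$ and $v|_{\partial\Omega}=0$. It satisfies $\|v\|_\infty^n\le C(n)(\operatorname{diam}\Omega)^n\nu(\Omega)$. If $\nu_j\to\nu$ weakly in $\Omega$ with bounded masses, the solutions converge uniformly. If $u,v\in C(\overline\Omega)$ are convex, $\det D^2u\ge\det D^2v$, and $u\le v$ on $\partial\Omega$, then $u\le v$.

**(F2)** Let $v$ be convex on a bounded convex domain and constant on its boundary. Suppose $\det D^2v=f$, where $f\in C^{j,1/2}$ lies between two positive constants. Then $v\in C^{j+2,1/2}_{\rm loc}$. The interior estimates depend only on $n$, $j$, the bounds on $f$, the inradius, the diameter, and the distance to the boundary.

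**(F3)** Let $E(u)=\int|u|\det D^2u$. For $u,v\in\mathbb K$,
$$\int|u|\det D^2v\le E(u)^{1/(n+1)}E(v)^{n/(n+1)}.$$
See [V, Theorem 3.1] and [H, Lemma 4.1]. We need this only for (1.6).

The scheme and the three theorems are invariant under invertible affine changes of variables. By John's lemma we may therefore assume
$$B_1\subset\Omega\subset B_n.$$
From now on, $c$ and $C$ denote positive constants depending only on $n$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $d=\operatorname{dist}(\cdot,\partial\Omega)$. Testing $R$ on the cone in $\mathbb K$ with vertex $(0,-1)$ gives $\lambda\le C$.

Fix the eigenfunction $w$ with $\|w\|_{n+1}=1$, and put
$$W=-w,\qquad m(F)=\int_\Omega FW^n\,dx .$$
Then $m(W)=1$, and $m(F)\le\|F\|_{n+1}$ by Hölder's inequality. Every nonnegative concave $V\in C(\overline\Omega)$ satisfies $V\ge\|V\|_\infty d/(2n)$. Hence, for such $V$,
$$cd\le W\le C,\qquad\|V\|_\infty\le Cm(V).\tag{2.1}$$

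For $F\in L^n(\Omega)$, let $TF\ge0$ be the concave solution of
$$\det(-D^2TF)=\lambda|F|^n,\qquad TF|_{\partial\Omega}=0.$$
Thus $TW=W$, and (1.1) reads
$$|u_{k+1}|=(R(u_k)/\lambda)^{1/n}\,Tu_k.\tag{2.2}$$
If $F$ is smooth and positive in $\Omega$, then $TF$ is smooth with negative definite Hessian. This follows from (F2) on the sets $\{TF>s\}$.

**Lemma 4.** *Let $\ell=\lfloor n/2\rfloor+1$.*

*(a) The map $T$ is positively homogeneous and subadditive, hence pointwise convex. If $|F|\le|F'|$, then $TF\le TF'$. Moreover,*
$$|TF-TF'|\le T(F-F')\le C\|F-F'\|_n.\tag{2.3}$$

*(b) For nonzero $F\in L^{n+1}(\Omega)$,*
$$1\le\Big(\frac{R(-TF)}\lambda\Big)^{1/n}\le\frac{\|F\|_{n+1}}{\|TF\|_{n+1}}.\tag{2.4}$$

*(c) We have $T^\ell1\le CW$ and $|DW|\le C$.*

*Proof.* (a) Homogeneity and monotonicity follow from (F1). For $F,F'$ smooth and positive on $\overline\Omega$, Minkowski's determinant inequality gives
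$$\det(-D^2(TF+TF'))\ge\lambda(F+F')^n.$$
Hence $T(F+F')\le TF+TF'$ by comparison. By the stability in (F1), this extends to nonnegative $F,F'\in L^n$. It extends to all $F,F'$ by monotonicity. Subadditivity and the bound in (F1) give (2.3).

(b) With $V=TF$, the definition of $\lambda$ and Hölder's inequality give
$$\lambda\|V\|_{n+1}^{n+1}\le R(-V)\|V\|_{n+1}^{n+1}=\lambda\int V|F|^n\le\lambda\|V\|_{n+1}\|F\|_{n+1}^n.$$

(c) The Lipschitz bound is due to Le [L3]. We use a similar bootstrap, with barriers of Caffarelli's type. We claim that
$$T(d^\alpha)\le C(n,\alpha,\beta)\,d^{\min(\beta,1)}\quad\text{if }\alpha\ge0,\quad0<\beta\le\alpha+\tfrac2n,\quad\beta\ne1.\tag{2.5}$$
Fix $x_0\in\Omega$ and take a supporting hyperplane at a nearest boundary point. This gives orthonormal coordinates $(y,t)$ such that $|y|<n$ and $d\le t<2n$ in $\Omega$, with $t=d$ at $x_0$. Set
$$\psi=t^\beta(|y|^2+\gamma),\qquad\gamma=\frac{(\beta+1)n^2+1}{\beta-1}.$$
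In $\Omega$ we have $D_y^2\psi>0$ and
$$\det D^2\psi=2^{n-1}\beta t^{n\beta-2}\big[(\beta-1)\gamma-(\beta+1)|y|^2\big]\ge c(n,\alpha,\beta)\,d^{n\alpha}.$$
In particular $\psi$ is convex. If $\beta<1$, then $\gamma t^\beta\le\psi\le0$. If $\beta>1$, then $-Lt\le\psi-Lt\le0$ for $L=(2n)^{\beta-1}(n^2+\gamma)$. Comparison with a multiple of $\psi$ or of $\psi-Lt$ proves (2.5) at $x_0$.

Apply (2.5) successively with $\beta_j=(4j-1)/(2n)$, $j=1,\dots,\ell$, starting from $\alpha=0$. Since $\beta_{\ell-1}<1<\beta_\ell$, we obtain $T^\ell1\le Cd\le CW$. Finally, $W=T^\ell W\le Cd$, and concavity gives $|DW|\le W/d\le C$. ∎

## 3. The linearized problem

Let $(w^{ij})=(D^2w)^{-1}$. In this section subscripts $i,j,k,l$ denote derivatives, and repeated indices are summed. Define the probability measure $d\pi=W^{n+1}dx$, and set
$$\mathcal E(f,g)=\int_\Omega W^{n+2}w^{ij}f_ig_j\,dx,\qquad\mathcal Lf=W^{-n-1}\partial_i(W^{n+2}w^{ij}f_j).$$
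We write $\mathcal E(f)=\mathcal E(f,f)$.

The matrix $\lambda W^nw^{ij}$ is the cofactor matrix of $D^2w$, so it is divergence free. Therefore $\mathcal Lf=Ww^{ij}f_{ij}+2w^{ij}W_if_j$, and
$$-w^{ij}(Wf)_{ij}=nf-\mathcal Lf.\tag{3.1}$$

Let $\mathcal D=\{f\in L^2(\pi)\cap H^1_{\rm loc}(\Omega):\mathcal E(f)<\infty\}$. This is a Hilbert space with inner product
$$\mathcal B(f,g)=\int fg\,d\pi+\frac1n\mathcal E(f,g).$$
For $0<t<\max W$, the set $\Omega_t=\{W>t\}$ is smooth, convex and relatively compact in $\Omega$.

**Lemma 5.** *The space $C_c^\infty(\Omega)$ is dense in $\mathcal D$.*

*Proof.* Integration by parts gives
$$\int_{\Omega_t}W^nw^{ij}W_iW_j=n\int_{\Omega_t}(W-t)W^n\le n.$$
Thus $W^nw^{ij}W_iW_j\in L^1(\Omega)$. The compactly supported cutoffs $\chi_t=\min\{1,(W/t-1)_+\}$ therefore satisfy
$$\mathcal E(\chi_t)\le4\int_{\{t<W<2t\}}W^nw^{ij}W_iW_j\longrightarrow0\qquad(t\to0).$$
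For bounded $f\in\mathcal D$, the product rule and dominated convergence give $\chi_tf\to f$ in $\mathcal D$. Bounded functions are dense by truncation, and compactly supported functions can be mollified. ∎

**Proposition 6.** *For all $f\in\mathcal D$,*
$$\mathcal E(f)\ge(n+2)\operatorname{Var}_\pi(f).\tag{3.2}$$
*If $f$ is smooth and equality holds, then $f-b\cdot Dw$ is constant for some $b\in\mathbb R^n$.*

*Proof.* For a smooth function $h$, put $Y=Y_h=(D^2w)^{-1}Dh$. Then
$$\mathcal Lh=W\operatorname{div}Y+(n+2)\,Y\cdot DW.\tag{3.3}$$
We have $\partial_kY^i=w^{ij}(h_{jk}-w_{jkl}Y^l)$. Thus $DY=(D^2w)^{-1}\Sigma$ with $\Sigma$ symmetric, and
$$q(Y):=\operatorname{tr}\big((DY)^2\big)=\big|(D^2w)^{-1/2}\Sigma(D^2w)^{-1/2}\big|^2.$$
On each compact subset of $\Omega$, this dominates a positive multiple of $|DY|^2$.

Define the vector field
$$J=W^{n+3}\big[(\operatorname{div}Y)Y-(Y\cdot D)Y\big]+(n+3)W^{n+2}(Y\cdot DW)Y.$$
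Direct differentiation gives
$$\begin{aligned}\operatorname{div}J={}&W^{n+3}\big[(\operatorname{div}Y)^2-q(Y)\big]\\&+(n+3)W^{n+1}\big[2W(\operatorname{div}Y)(Y\cdot DW)+(n+2)(Y\cdot DW)^2-Ww_{ij}Y^iY^j\big].\end{aligned}$$
Comparing this with the square of (3.3), we find
$$\begin{aligned}W^{n+1}(\mathcal Lh)^2={}&(n+2)W^{n+2}w^{ij}h_ih_j\\&+\frac{W^{n+3}}{n+3}\big[(\operatorname{div}Y)^2+(n+2)q(Y)\big]+\frac{n+2}{n+3}\operatorname{div}J.\end{aligned}\tag{3.4}$$

By Lemma 5, it suffices to consider $f\in\mathcal D\cap C^\infty(\Omega)$. Let $\bar f_t$ be its $\pi$-average over $\Omega_t$, and put $\sigma_t=\int_{\Omega_t}(f-\bar f_t)^2d\pi$. Let $\mathcal E_t$ denote $\mathcal E$ with the integral restricted to $\Omega_t$. Let $h=h^t\in C^\infty(\overline{\Omega_t})$ solve the uniformly elliptic conormal problem
$$-\mathcal Lh=f-\bar f_t\ \text{ in }\Omega_t,\qquad Y_h\cdot Dw=0\ \text{ on }\partial\Omega_t.$$
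Then $\sigma_t=\mathcal E_t(f,h)=\int_{\Omega_t}(\mathcal Lh)^2d\pi$.

On $\partial\Omega_t$ the field $Y$ is tangential, and $Dw$ is an outward normal. Differentiating the boundary condition along $Y$ gives $Dw\cdot(Y\cdot D)Y=-w_{ij}Y^iY^j$. Hence $J\cdot Dw=t^{n+3}w_{ij}Y^iY^j\ge0$ there. Integrating (3.4), we get
$$\sigma_t\ge(n+2)\mathcal E_t(h)+\frac{n+2}{n+3}\int_{\Omega_t}W^{n+3}q(Y_h).$$
Since $\mathcal E_t(f,h)=\sigma_t$, this is equivalent to
$$\mathcal E_t\big(f-(n+2)h\big)+\frac{(n+2)^2}{n+3}\int_{\Omega_t}W^{n+3}q(Y_h)\le\mathcal E_t(f)-(n+2)\sigma_t.\tag{3.5}$$
The left side is nonnegative, so letting $t\to0$ proves (3.2).

If equality holds in (3.2), the right side of (3.5) tends to zero. Then $(n+2)Y_{h^t}\to Y_f$ and $DY_{h^t}\to0$ in $L^2_{\rm loc}(\Omega)$. Hence $Y_f$ is a constant vector $b$, which means $Df=D(b\cdot Dw)$. ∎

For $f\in L^2(\pi)$, define $Pf\in\mathcal D$ by
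$$\mathcal B(Pf,g)=\int fg\,d\pi\qquad\text{for all }g\in\mathcal D.$$
Let $\mathcal H=L^2(\Omega,W^{n-1}dx)$. **The symbol $\|\cdot\|$ without a subscript denotes the norm of $\mathcal H$.** Note that $\|W\|=1$, $m(F)=\langle F,W\rangle_{\mathcal H}$, and $L^n(\Omega)$ embeds continuously in $\mathcal H$.

The map $F\mapsto F/W$ is unitary from $\mathcal H$ onto $L^2(\pi)$. We set
$$AF=W\,P(F/W).$$

**Proposition 7.**

*(a) The operator $A$ is bounded and self-adjoint on $\mathcal H$. It satisfies $AW=W$, and $0\le A\le\rho$ on $W^\perp$. Moreover,*
$$\ker(A-\rho)=\{W\,(b\cdot Dw):b\in\mathbb R^n\}.$$

*(b) For every $F\in L^n(\Omega)$, we have $|AF|\le TF$ almost everywhere.*

*Proof.* (a) By its definition, $P$ is bounded, symmetric and nonnegative, and $P1=1$. If $f$ has mean zero, so does $g=Pf$. Since $1+(n+2)/n=1/\rho$, inequality (3.2) gives
$$\rho^{-1}\|g\|_{L^2(\pi)}^2\le\mathcal B(g,g)\le\|f\|_{L^2(\pi)}\|g\|_{L^2(\pi)}.$$
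This proves the bound on $W^\perp$.

Let $f=b\cdot Dw$. It is bounded by Lemma 4(c). Integrating by parts,
$$\mathcal E(f)=\lim_{t\to0}\int(W-t)_+^{n+2}w_{ij}b^ib^j=(n+2)\int f^2d\pi<\infty.$$
So $f\in\mathcal D$. Also $Y_f=b$, so $-\mathcal Lf=(n+2)f$ by (3.3). By Lemma 5, $\mathcal E(f,g)=(n+2)\int fg\,d\pi$ for all $g\in\mathcal D$. Thus $Pf=\rho f$, and the choice $g=1$ shows that $f$ has mean zero.

Conversely, suppose $Pf=\rho f$. Then $f$ has mean zero, is smooth by interior elliptic regularity, and gives equality in (3.2). Proposition 6 shows that $f=b\cdot Dw$.

(b) Let $P_tf\in H_0^1(\Omega_t)$ solve $(1-\mathcal L/n)P_tf=f$ in $\Omega_t$. It is the $\mathcal B$-orthogonal projection of $Pf$ onto $H^1_0(\Omega_t)$. By Lemma 5, $P_tf\to Pf$ as $t\to0$. The weak maximum principle on $\Omega_t$ then shows that $P$ preserves nonnegativity. Hence $|AF|\le A|F|$.

By density and (2.3), it remains to prove $AF\le TF$ when $F$ is smooth and positive on $\overline\Omega$. Put $V=TF$. By (3.1) and the arithmetic–geometric mean inequality,
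$$\Big(1-\frac{\mathcal L}n\Big)\frac VW=-\frac1nw^{ij}V_{ij}\ge\Big(\frac{\det(-D^2V)}{\det D^2w}\Big)^{1/n}=\frac FW.$$
Since $V/W\ge0$, the maximum principle gives $P_t(F/W)\le V/W$ in $\Omega_t$. Now let $t\to0$. ∎

## 4. The nonlinear remainder

Define
$$\mathcal X=\{G\in C(\overline\Omega):m(G)=0\},\qquad\mathcal C=\{G\in\mathcal X:-(W+G)\in\mathbb K\}.$$
By (2.1), there is $r_0=r_0(n)$ such that $\|G\|_\infty\le r_0$ for all $G\in\mathcal C$.

For $G\in\mathcal X$, put
$$N(G)=T(W+G)-W-AG,\qquad\mu(G)=m(T(W+G)).$$
Proposition 7 gives $N(G)\ge0$ and $\mu(G)=1+m(N(G))$. By Hölder's inequality and (2.4), $\mu(G)\le\|W+G\|_{n+1}$. The linear term in the Taylor expansion of $\int|W+G|^{n+1}$ is $(n+1)m(G)=0$. Hence
$$1\le\mu(G)=1+m(N(G))\le\|W+G\|_{n+1}\le1+C\|G\|_\infty^2\qquad\text{if }\|G\|_\infty\le2r_0.\tag{4.1}$$

The normalized iteration and its remainder are
$$S(G)=\frac{T(W+G)}{\mu(G)}-W\in\mathcal C,\qquad Q(G)=S(G)-AG\in W^\perp.$$
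Both vanish at $G=0$.

**Lemma 8.** *There is $\kappa=\kappa(n)>0$ such that the following holds for the norm $\|F\|_*=\max\{\|F\|,\kappa\|F\|_\infty\}$. If $G,G'\in\mathcal X$ and $\|G\|_\infty,\|G'\|_\infty\le r\le r_0$, then*
$$\|Q(G)\|^4\le C(\mu(G)-1),\tag{4.2}$$
$$\|Q(G)-Q(G')\|\le Cr^{1/4}\|G-G'\|_\infty,\tag{4.3}$$
$$\|S(G)-S(G')\|_*\le\rho\|G-G'\|_*+\|Q(G)-Q(G')\|.\tag{4.4}$$

*Proof.* Since $n\ge2$, the Cauchy–Schwarz inequality gives, for bounded $F$,
$$\|F\|^4\le\int|F|W^n\cdot\int|F|^3W^{n-2}\le Cm(|F|)\|F\|_\infty^3.\tag{4.5}$$
Let $\delta=\|G-G'\|_\infty$. By (2.3) and Proposition 7(b),
$$\|N(G)-N(G')\|_\infty\le C\delta,\qquad\|N(G)\|_\infty+\|T(W+G)\|_\infty\le C.\tag{4.6}$$
We also have the identity
$$Q(G)=N(G)-\big(1-\mu(G)^{-1}\big)T(W+G).\tag{4.7}$$
Now (4.2) follows from (4.1) and (4.5)–(4.7).

For (4.3), assume $\delta>0$ and put $G''=G+(r/\delta)(G-G')\in\mathcal X$. Then $\|G''\|_\infty\le2r$ and $G=(rG'+\delta G'')/(r+\delta)$. Since $N$ is convex and nonnegative,
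$$N(G)-N(G')\le\frac\delta rN(G'')\quad\text{a.e.}$$
By (4.1), $m(N(G''))\le Cr^2$. Interchanging $G$ and $G'$ and adding the two bounds, we obtain
$$|\mu(G)-\mu(G')|\le m\big(|N(G)-N(G')|\big)\le Cr\delta.\tag{4.8}$$
With (4.5) and (4.6), this gives $\|N(G)-N(G')\|\le Cr^{1/4}\delta$. By (2.3), (4.1) and (4.8), the values at $G$ and $G'$ of the last term in (4.7) differ by at most $Cr\delta$. This proves (4.3).

For (4.4), note that $|\{d<s\}|\le Cs$ for $0<s<1$, because $(1-s)\Omega+sB_1\subset\Omega$. Using also $W\ge cd$, we get
$$\|F\|_n^n\le Cs\|F\|_\infty^n+Cs^{1-n}\|F\|_\infty^{n-2}\|F\|^2.$$
By Young's inequality, $\|F\|_n\le\eta\|F\|_\infty+C(n,\eta)\|F\|$ for every $\eta>0$. By (2.3) and $\mu\ge1$, there is therefore $C_1=C_1(n)$ such that
$$\|S(G)-S(G')\|_\infty\le C\|G-G'\|_n\le\frac\rho2\|G-G'\|_\infty+C_1\|G-G'\|.$$
Take $\kappa=\rho/(2C_1)$. Then $\kappa\|S(G)-S(G')\|_\infty\le\rho\|G-G'\|_*$. On the other hand, Proposition 7(a) gives
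$$\|S(G)-S(G')\|\le\rho\|G-G'\|+\|Q(G)-Q(G')\|.$$
These two bounds prove (4.4). ∎

The norms $\|\cdot\|_*$ and $\|\cdot\|_\infty$ are equivalent, with constants depending only on $n$. So, under the hypotheses of Lemma 8,
$$\|S(G)-S(G')\|_*\le(\rho+Cr^{1/4})\|G-G'\|_*.\tag{4.9}$$

## 5. Proof of Theorem 1

**Proposition 9.** *Let $G_0\in\mathcal C$, and put $G_k=S^k(G_0)$, $V_k=W+G_k$ and $\mu_k=\mu(G_k)$. Then*
$$\|G_k\|_\infty\le C\rho^k,\qquad1\le\mu_k\le\|V_k\|_{n+1}\le1+C\rho^{2k}\qquad(k\ge0),\tag{5.1}$$
$$|G_k|\le C\rho^kW\qquad(k\ge\ell).\tag{5.2}$$

*Proof.* By homogeneity, $T^kV_0=\mu_0\cdots\mu_{k-1}V_k$. Hence (2.4) gives
$$\mu_0\cdots\mu_{k-1}=m(T^kV_0)\le\|T^kV_0\|_{n+1}\le\|V_0\|_{n+1}\le C.$$
Since each $\mu_k\ge1$, we get $\sum_k(\mu_k-1)\le C$. By (4.2), $\sum_k\|Q(G_k)\|^4\le C$.

Put $z_k=\|G_k\|_*\le C$. By (4.4) with $G'=0$, we have $z_{k+1}\le\rho z_k+\|Q(G_k)\|$. Young's convolution inequality yields
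$$\sum_kz_k^4\le C.\tag{5.3}$$
By (4.9), there is $C_2=C_2(n)$ such that
$$z_{k+1}\le(\rho+C_2z_k^{1/4})z_k.\tag{5.4}$$

Choose $\varepsilon_0=\varepsilon_0(n)>0$ with $\rho+C_2\varepsilon_0^{1/4}\le1/2$. By (5.3), some index $k_0\le C\varepsilon_0^{-4}$ satisfies $z_{k_0}\le\varepsilon_0$. Induction in (5.4) gives $z_{k_0+j}\le2^{-j}\varepsilon_0$. Inserting this back into (5.4), we obtain
$$z_{k_0+j}\le\varepsilon_0\rho^j\prod_{i\ge0}(1+C2^{-i/4})\le C\rho^j.$$
Since $k_0$ is bounded in terms of $n$, it follows that $z_k\le C\rho^k$ for all $k$. Together with (4.1), this proves (5.1).

For $k\ge\ell$, Lemma 4(a) and (c) give
$$|T^\ell V_{k-\ell}-W|\le T^\ell G_{k-\ell}\le C\rho^kT^\ell1\le C\rho^kW.$$
Also $T^\ell V_{k-\ell}=\theta V_k$, where $\theta=\mu_{k-\ell}\cdots\mu_{k-1}\in[1,1+C\rho^{2k}]$. This proves (5.2). ∎

*Proof of Theorem 1.* By (2.2) and (2.4), $u_k\in\mathbb K$ and $\lambda\le R(u_k)<\infty$ for $k\ge1$. For these $k$, write
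$$|u_k|=m_kV_k,\qquad m_k=m(|u_k|),\qquad V_k=W+G_k,\qquad\mu_k=\mu(G_k).$$
Then $G_k\in\mathcal C$, and (2.2) becomes
$$G_{k+1}=S(G_k),\qquad\frac{m_{k+1}}{m_k}=\Big(\frac{R(u_k)}\lambda\Big)^{1/n}\mu_k\ge1.\tag{5.5}$$
Apply Proposition 9 to the orbit of $G_1$. It gives (5.1) for $k\ge1$ and (5.2) for $k\ge\ell+1$.

For $k\ge2$, the function $|u_k|$ is a multiple of $TV_{k-1}$, and $\|TV_{k-1}\|_{n+1}\ge\mu_{k-1}\ge1$. So (2.4) gives
$$1\le R(u_k)/\lambda\le\|V_{k-1}\|_{n+1}^n\le1+C\rho^{2k}.$$
This is (1.3).

By (5.5), $m_k$ now increases to a limit $m_\infty\in(0,\infty)$, and $0\le1-m_k/m_\infty\le C\rho^{2k}$ for $k\ge2$. After enlarging $C$, this bound is trivially true for $k=1$ too. Set $u_\infty=m_\infty w$. Then
$$u_k-u_\infty=-m_kG_k+(m_\infty-m_k)W.\tag{5.6}$$
Thus (5.1) and (2.1) give (1.2), and (5.2) gives (1.4). ∎

## 6. Proof of Theorem 2

Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $\ker(A-\rho)$. In Steps 1–3 we consider an orbit as in Proposition 9.

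**Step 1: convergence in $\mathcal H$.** Iterating $G_{k+1}=AG_k+Q(G_k)$ gives
$$\rho^{-k}G_k=(A/\rho)^kG_0+\sum_{j<k}\rho^{-j-1}(A/\rho)^{k-1-j}Q(G_j).$$
By (4.3) and (5.1), $\|Q(G_j)\|\le C\rho^{5j/4}$. On $W^\perp$ we have $0\le A/\rho\le1$, so $(A/\rho)^k\to\Pi$ strongly there by the spectral theorem. Dominated convergence shows that $\rho^{-k}G_k$ converges in $\mathcal H$ to
$$\Psi(G_0):=\Pi G_0+\sum_{j\ge0}\rho^{-j-1}\Pi Q(G_j).\tag{6.1}$$
By Proposition 7(a), $\Psi(G_0)=Wf$ with $f=b\cdot Dw$ for some $b\in\mathbb R^n$.

**Step 2: uniform and interior smooth convergence.** By (5.2), $W/2\le V_k\le2W$ for large $k$. The concave functions $V_k$ are locally uniformly Lipschitz, and
$$\det(-D^2V_{k+1})=\lambda\mu_k^{-n}V_k^n.\tag{6.2}$$
Apply (F2) on the sets $\{V_{k+1}>s\}$, which lie between $\Omega_{2s}$ and $\Omega_{s/2}$. By induction on $j$, for each $j$ a tail of the sequence $(V_k)$ is bounded in $C^j_{\rm loc}(\Omega)$. By (6.2), the matrices $-D^2V_k$ are then locally uniformly positive definite for large $k$.

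Subtracting the equation for $W$ from (6.2) gives
$$-\operatorname{tr}(M_kD^2G_{k+1})=c_kG_k+\lambda(\mu_k^{-n}-1)W^n,$$
where
$$M_k=\int_0^1\operatorname{cof}\big(-D^2(W+sG_{k+1})\big)\,ds,\qquad c_k=\lambda\mu_k^{-n}\sum_{i=0}^{n-1}W^iV_k^{n-1-i}.$$
For large $k$ these linear equations are locally uniformly elliptic, and their coefficients are eventually bounded in every $C^j_{\rm loc}$.

By (5.1) and the interior $W^{2,p}$ estimate [GT, Theorem 9.11], a tail of $(\rho^{-k}G_k)$ is bounded in $C^{1,1/2}_{\rm loc}$. Repeated interior Schauder estimates give the same conclusion in each $C^j_{\rm loc}$. With Step 1, this shows that $\rho^{-k}G_k\to Wf$ in every $C^j_{\rm loc}$. The convergence is uniform in $\Omega$, because $|\rho^{-k}G_k|\le CW$ and $W$ vanishes on $\partial\Omega$.

**Step 3: the Rayleigh quotient.** Write $\mathcal M(V)=\lambda^{-1}\det(-D^2V)$ and $I(V)=\int V\mathcal M(V)$. For $-V,-Z\in\mathbb K_0$, (F3) and Young's inequality give
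$$(n+1)\int(V-Z)\mathcal M(Z)\le I(V)-I(Z)\le(n+1)\int(V-Z)\mathcal M(V).\tag{6.3}$$

Fix $g\in C_c^\infty(\Omega)$ with $\int g\,d\pi=0$. Put $\varepsilon=\rho^k$ and $Z_\varepsilon=W(1+\varepsilon g)$. For large $k$ we have $-Z_\varepsilon\in\mathbb K_0$. By (3.1), (6.2) and Step 2, the following expansions hold uniformly in $\Omega$:
$$\begin{aligned}\mathcal M(Z_\varepsilon)&=W^n+\varepsilon W^n(ng-\mathcal Lg)+O(\varepsilon^2),\\ \mathcal M(V_k)&=W^n+\varepsilon n\rho^{-1}W^nf+o(\varepsilon),\\ V_k-Z_\varepsilon&=\varepsilon W(f-g)+o(\varepsilon).\end{aligned}$$
Since cofactor matrices of Hessians are divergence free, $\frac d{d\varepsilon}I(Z_\varepsilon)=(n+1)\int Wg\,\mathcal M(Z_\varepsilon)$. Hence
$$I(Z_\varepsilon)=1+\tfrac{n(n+1)}2\varepsilon^2\mathcal B(g,g)+O(\varepsilon^3).$$

Apply (6.3) to $V_k$ and $Z_\varepsilon$, and use the exact identity $\int(V_k-Z_\varepsilon)W^n=0$. The lower and upper limits of
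$$\frac{I(V_k)-1}{n(n+1)\rho^{2k}}$$
then lie between
$$\tfrac12\mathcal B(g,g)+\mathcal B(f-g,g)\qquad\text{and}\qquad\tfrac12\mathcal B(g,g)+\rho^{-1}\int(f-g)f\,d\pi.$$
Since $f$ has mean zero, Lemma 5 allows us to let $g\to f$ in $\mathcal D$ through mean-zero test functions. Both bounds tend to $\frac12\mathcal B(f,f)=\frac1{2\rho}\int f^2d\pi$. Therefore
$$I(V_k)=1+\frac{n(n+1)}{2\rho}\rho^{2k}\int f^2d\pi+o(\rho^{2k}).$$
Taylor expansion and $m(G_k)=0$ give
$$\int V_k^{n+1}=1+\frac{n(n+1)}2\rho^{2k}\int f^2d\pi+o(\rho^{2k}).$$
Dividing, and using $n(\rho^{-1}-1)=n+2$, we obtain
$$\frac{R(-V_k)}\lambda=1+\frac{(n+1)(n+2)}2\rho^{2k}\int f^2d\pi+o(\rho^{2k}).\tag{6.4}$$

**Step 4: return to the scheme.** Apply Steps 1–3 to the orbit $(G_k)_{k\ge1}$ in (5.5). The shift of index only rescales $b$. Thus $\rho^{-k}G_k\to W(b\cdot Dw)$ for some $b$, and (6.4) holds with $f=b\cdot Dw$.

Put $a=b/m_\infty$, so that $f=a\cdot Du_\infty$. Then (5.6) gives (1.5), and (6.4) gives (1.6). The vector $a$ is unique because $D^2u_\infty>0$. ∎

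## 7. Proof of Theorem 3

If $a(u_0)\ne0$, the limits in (1.5) and (1.6) are nonzero. This gives the two stated ratios.

For $u_0\in\mathbb K_0$, put $G_0=|u_0|/m(|u_0|)-W\in\mathcal C$. This depends continuously on $u_0$, and $a(u_0)\ne0$ if and only if $\Psi(G_0)\ne0$.

**Comparison of two orbits.** Let $(G_k)$ and $(G_k')$ be two orbits in $\mathcal C$. By (4.9), (5.1) and the convergence of $\prod_i(1+C\rho^{i/4})$,
$$\|G_j-G_j'\|_\infty\le C\rho^{j-k}\|G_k-G_k'\|_\infty\qquad(j\ge k\ge0).$$
Hence, by (4.3),
$$\|Q(G_j)-Q(G_j')\|\le C\rho^{j/4}\rho^{j-k}\|G_k-G_k'\|_\infty.$$
Apply (6.1) to $\Psi(G_k)=\rho^k\Psi(G_0)$ and to $\Psi(G_k')=\rho^k\Psi(G_0')$, and subtract. This gives, with $C_3=C_3(n)$,
$$\big\|\rho^k\big(\Psi(G_0)-\Psi(G_0')\big)-\Pi(G_k-G_k')\big\|\le C_3\rho^{k/4}\|G_k-G_k'\|_\infty.\tag{7.1}$$

**Openness.** The case $k=0$ of (7.1) shows that $\Psi$ is Lipschitz on $\mathcal C$. So the condition $\Psi(G_0)\ne0$ is open.

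**Density.** We first check that functions smooth in $\Omega$ with positive definite Hessian are dense in $\mathbb K_0$. Given $u\in\mathbb K_0$, the functions $\max(u,Lw)$ converge uniformly to $u$ as $L\to\infty$, by Dini's theorem. Each is convex and bounded in absolute value by $CLd$. It is therefore Lipschitz and has finite Monge–Ampère mass. Approximate its Monge–Ampère measure weakly by smooth positive densities on $\overline\Omega$ with bounded masses. The corresponding solutions converge uniformly by (F1), and are smooth with positive definite Hessian by (F2).

It now suffices to perturb such a smooth $u_0$ when $\Psi(G_0)=0$. We perturb a late iterate and run the scheme backwards.

The functions $\varphi\in C_c^\infty(\Omega)$ with $m(\varphi)=0$ are dense in $W^\perp$, so we can choose one with $\Pi\varphi\ne0$. Fix $k$ so large that
$$C_3\rho^{k/4}\|\varphi\|_\infty<\|\Pi\varphi\|.\tag{7.2}$$
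The functions $U_j=T^j|u_0|$, $0\le j\le k$, are smooth and positive in $\Omega$, with negative definite Hessians. For small $\varepsilon>0$, define
$$U_k^\varepsilon=U_k+\varepsilon\varphi,\qquad U_j^\varepsilon=\big(\lambda^{-1}\det(-D^2U_{j+1}^\varepsilon)\big)^{1/n}\quad(j=k-1,\dots,0).$$
By downward induction, $U_j^\varepsilon-U_j$ is supported in $\operatorname{supp}\varphi$ and tends to zero in $C^\infty$ as $\varepsilon\to0$. Thus, for small $\varepsilon$, each $U_j^\varepsilon$ is well defined, positive and concave in $\Omega$, and vanishes on $\partial\Omega$. By construction, $TU_j^\varepsilon=U_{j+1}^\varepsilon$. In particular, $u_0^\varepsilon=-U_0^\varepsilon$ belongs to $\mathbb K_0$ and tends uniformly to $u_0$.

Let $(G_j^\varepsilon)$ be the orbit associated with $u_0^\varepsilon$. Since $m(\varphi)=0$,
$$G_k^\varepsilon-G_k=\frac{\varepsilon\varphi}{m(U_k)}.$$
By (7.1) and (7.2), $\Psi(G_0^\varepsilon)\ne\Psi(G_0)=0$. Hence $a(u_0^\varepsilon)\ne0$ for all small $\varepsilon>0$. ∎
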